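\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\title{Conformal symmetries of the Pais-Uhlenbeck oscillator in arbitrary Hamiltonian formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The Pais-Uhlenbeck oscillator with the odd frequencies $\omega,3\omega,\ldots$ is known to realize the centrally extended $l$-conformal Newton-Hooke algebra on its phase space. Here all positive frequencies, repeated ones included, which admit such a realization are determined. The order, the dimension, the smooth symplectic structure and the smooth generators are arbitrary. Besides the odd sequence there is exactly one further family: $\omega,3\omega,\ldots,2l\omega$ and $2\omega$ are simple frequencies and the others are unrestricted. It is also decided when the Hamiltonian can be positive-definite, which answers a question of Masterov. For the Ostrogradski bracket itself, the distinct frequencies with a global conformal symmetry are found at orders four and six. In particular, the fourth-order oscillator has such a symmetry if and only if $2\omega_2/\omega_1$ is an integer; the previously known case is $\omega_2/\omega_1=3$.
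\end{abstract}

\section{Introduction}
Lagrangians with higher time derivatives arise in effective descriptions and in attempts to soften ultraviolet behaviour. Their Hamiltonians, built by the method of Ostrogradski \cite{Ostr}, are as a rule unbounded from below. The usual testing ground for this difficulty is the Pais-Uhlenbeck (PU) oscillator \cite{PU}; see \cite{Smilga} for a recent review.

The symmetry of this model depends on its frequencies. Andrzejewski, Galajinsky, Gonera and Masterov \cite{AGGM} classified its point symmetries. They found that conformal transformations are present only for the {\it odd} frequencies $\omega_k=(2k-1)\omega$, $k=1,\ldots,n$, where one obtains the $l$-conformal Newton-Hooke algebra \cite{NH} with $l=n-\frac12$. Andrzejewski \cite{A} carried this symmetry over to the phase space. He constructed linear and quadratic generators of the centrally extended algebra and showed that three Hamiltonian formalisms, among them those of Ostrogradski and of Pais and Uhlenbeck, are canonically equivalent. His result is our starting point. It was followed by work on Niederer's transformation and the quantum theory \cite{Nied}, the damped oscillator \cite{damped} and plane gravitational waves \cite{EA}.

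The PU equation also has inequivalent Hamiltonian formalisms, some with positive energy \cite{BK,M,FFT}. Masterov \cite{M}, who constructed them for any even order, asked how conformal invariance is realized there. Moreover, a canonical symmetry need not come from a point transformation. Recent examples are the hidden algebras of the equal-frequency models \cite{FM} and the autonomous polynomial integrals of the fourth-order model, classified in \cite{GM}. These works do not decide whether the odd frequencies are necessary for conformal symmetry on the Hamiltonian level.

We show that they are not, and we replace the sufficient condition of Ref. \cite{A} by a necessary and sufficient one which covers all smooth formalisms and all smooth generators. New frequencies appear even if the bracket of Ref. \cite{A} is kept.

Section 2 fixes the notation and states the classification. Its necessity is proved in Section 3, together with the restrictions imposed by positivity and by rotational invariance. Section 4 gives explicit generators in all admissible cases. In Section 5 we fix the Ostrogradski bracket and solve the global problem at orders four and six. Section 6 lists what remains open, and the Appendix contains two constructions needed in Section 5.

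\section{PU oscillator and its canonical symmetries}
We study the equation
\be
\label{eom}
\prod_{k=1}^n\left(\frac{d^2}{dt^2}+\omega_k^2\right)\vec x=0,\qquad \vec x\in\mR^d,\qquad 0<\omega_1\le\ldots\le\omega_n,
\ee
with $n,d\geq1$. On the space $M=\mR^{2nd}$ of initial data it takes the form $\dot z=Az$, where $A$ consists of $d$ copies of a companion matrix. If a frequency occurs $r$ times, then $A$ has $d$ Jordan blocks, all of size $r$, for each of the eigenvalues $\pm i\omega_k$. The frequency is called {\it simple} if $r=1$.

By a {\it Hamiltonian formalism} we mean any smooth symplectic form $\Omega$ on $M$, together with a smooth function $H$ such that $\{z,H\}=Az$. The additive constant in $H$ is at our disposal. We write $X_F=\{z,F\}$, so that $\Omega(X_F,\cdot)=dF$. For distinct frequencies the basic examples are given in normal modes $\vec z_k\in\mC^d$ by
\be
\label{modes}
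H=\sum_{k=1}^n\varepsilon_k\omega_k|\vec z_k|^2+{\rm const},\qquad
\{z^\alpha_k,\bar z^\beta_j\}=-i\delta_{kj}\delta^{\alpha\beta},\qquad \varepsilon_k=\pm1 .
\ee
The choice $\varepsilon_k=(-1)^{k-1}$ is related to the Ostrogradski formalism by a linear canonical transformation \cite{PU,A}. The formalisms of Ref. \cite{M} have the form (\ref{modes}) with arbitrary signs.

Fix $\omega>0$. The conformal algebra $\g_0(\omega)$ is defined by
\be
\label{sl2}
\{H,D\}=H-2\omega^2K,\qquad \{H,K\}=2D,\qquad \{D,K\}=K .
\ee
For $m\ge1$ and $l=m-\frac12$, the centrally extended $l$-conformal Newton-Hooke algebra $\g_m(\omega)$ contains in addition the $so(d)$ generators $J^{\alpha\beta}$, which commute with $H,D,K$, and the $so(d)$ vectors $\vec C_p$, $p=0,\ldots,2l$, with
\be
\label{NH}
\begin{split}
\{H,\vec C_p\}&=p\,\vec C_{p-1}+(p-2l)\omega^2\vec C_{p+1},\qquad \{D,\vec C_p\}=(p-l)\vec C_p,\\
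\{K,\vec C_p\}&=(p-2l)\vec C_{p+1},\qquad
\{C^\alpha_p,C^\beta_q\}=\mu(-1)^pp!\,q!\,\delta^{\alpha\beta}\delta_{p+q,2l}.
\end{split}
\ee
A {\it realization} of $\g_m(\omega)$ is a set of smooth real functions on $M$ obeying these relations, where $H$ is the Hamiltonian and $\mu$ is a nonzero constant. As in Ref. \cite{A}, these functions are the generators at $t=0$. Each of them, say $G$, gives the integral of motion $G(e^{-tA}z)$.

Our main result is the following.

\medskip
{\it Let $m\ge0$. The oscillator (\ref{eom}) realizes $\g_m(\omega)$ in some Hamiltonian formalism if and only if one of two conditions holds:
\begin{itemize}
\item[\rm(I)] $\omega_k=(2k-1)\omega$ for $k=1,\ldots,n$, and $m=0$ or $m=n$;
\item[\rm(II)] $2\omega$ and the $m$ numbers $\omega,3\omega,\ldots,(2m-1)\omega$ are simple frequencies.
\end{itemize}
In both cases the form and the generators can be chosen real analytic, and such that the algebra integrates to a group action on the whole of $M$.}

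\medskip
Case (I) is the one found in Refs. \cite{AGGM,A}. In case (II) the remaining $n-m-1$ frequencies are free parameters, and $l$ is no longer fixed by the order of the equation.

It is convenient to trade $H,D,K$ for
\be
L=\frac{H}{2\omega},\qquad E=L-\omega K+iD .
\ee
Then (\ref{sl2}) is equivalent to
\be
\label{LE}
\{E,L\}=-iE,\qquad i\{E,\bar E\}=2L .
\ee
We say that $F$ has {\it weight} $w$ if $\{F,L\}=-iwF$. In the formalisms (\ref{modes}) the mode $\vec z_k$ has weight $w_k=\varepsilon_k\omega_k/2\omega$, and
\be
\label{dd}
L=c+\sum_kw_k|\vec z_k|^2,\qquad
i\{E,\bar E\}=\sum_{k,\alpha}\left(\left|\frac{\partial E}{\partial z_k^\alpha}\right|^2-\left|\frac{\partial E}{\partial\bar z_k^\alpha}\right|^2\right),
\ee
where $c$ is a constant. Two simple operations will be used repeatedly. Solutions of (\ref{LE}) on two phase spaces add up to a solution on their product. Reversing the sign of the bracket and of all generators preserves both the algebra and the dynamics.

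\section{Linearization approach}
To prove that (I) or (II) is necessary we expand the vector fields at the equilibrium $z=0$. Put $\Lambda=A/2\omega$ and
\be
X_L=\Lambda z,\qquad X_E=\xi+Bz+Q(z,z)+O(|z|^3),
\ee
with $Q$ symmetric. The Jacobi identity gives
\be
\label{vf}
X_{\{F,G\}}=dX_F\cdot X_G-dX_G\cdot X_F .
\ee
Hence the first of Eqs. (\ref{LE}) yields
\be
\label{eig}
\begin{split}
&\Lambda\xi=i\xi,\qquad [\Lambda,B]=iB,\\
&\Lambda Q(u,v)-Q(\Lambda u,v)-Q(u,\Lambda v)=iQ(u,v),
\end{split}
\ee
and the terms linear in $z$ in the second one yield
\be
\label{lin}
[B,\bar B]+2Q(\bar\xi,\cdot)-2\bar Q(\xi,\cdot)=-2i\Lambda .
\ee
The symplectic form has dropped out of these equations. We will use a standard fact about finite-dimensional representations of the $sl(2)$ relations
\be
\label{triple}
[h,B]=2B,\qquad [h,\bar B]=-2\bar B,\qquad [B,\bar B]=h .
\ee
The operator $h$ is diagonalizable, its eigenvalues are integers, and if $j>0$ is an eigenvalue then so is $j-2$.

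Suppose first that $\xi=0$. Then (\ref{triple}) holds on the complexification $M_\mC$ with $h=-2i\Lambda$, whose eigenvalues are $\pm\omega_k/\omega$. Since $h$ is diagonalizable, the frequencies are distinct. Since $0$ is not an eigenvalue, the numbers $\omega_k/\omega$ are odd, and they have no gaps. Thus $\omega_k=(2k-1)\omega$. Every eigenvalue has multiplicity $d$, so $M_\mC$ consists of $d$ copies of the irreducible representation of dimension $2n$.

Suppose now that $\xi\neq0$. By (\ref{eig}), $2\omega$ is a frequency. We claim that it is simple. Assume that it occurs $r\ge2$ times, and let $\Lambda=S+N$ be the decomposition into commuting semisimple and nilpotent parts. It induces the analogous decomposition on every space of tensors. By (\ref{eig}) the tensors $\xi,B,Q$ are eigenvectors of $\Lambda$, so they are annihilated by $N$:
\be
\label{N}
N\xi=0,\qquad [N,B]=0,\qquad NQ(u,v)=Q(Nu,v)+Q(u,Nv).
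\ee
The same holds for their conjugates, because $N$ is real. All Jordan blocks of $\Lambda$ with eigenvalue $i$ have size $r\ge2$, hence $\xi=N\eta$ for some $\eta$. Then (\ref{N}) gives $\bar Q(\xi,\cdot)=[N,\bar Q(\eta,\cdot)]$, and (\ref{lin}) becomes
\be
\label{R}
[B,\bar B]+R=-2i(S+N),\qquad R=[N,T],
\ee
with $T=2Q(\bar\eta,\cdot)-2\bar Q(\eta,\cdot)$. This equation shows that $R$ commutes with $N$. Therefore $B,\bar B,S,N,R$ all act on the quotient
\be
Z=(\ker N\cap\ran N^{r-1})/(\ker N\cap\ran N^{r}),
\ee
to which each Jordan block of size exactly $r$ contributes one dimension. Clearly $N$ acts there as zero. So does $R$: we have $[N^r,T]=rRN^{r-1}$, and thus for $u=N^{r-1}v$ with $N^rv=0$,
\be
rRu=N^rTv\in\ran N^r .
\ee
By (\ref{R}), the relations (\ref{triple}) hold on $Z$ with $h=-2iS$. This operator has the eigenvalue $2$ on $Z$, hence also the eigenvalue $0$. That is impossible, since no frequency vanishes, and the claim follows.

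Next we include the vector generators, so let $m\ge1$. Denote by $W$ the span of the vectors $X_{C^\alpha_p}(0)$. The matrix of $\Omega_0=\Omega|_{z=0}$ on these vectors is $\{C^\alpha_p,C^\beta_q\}$, which is nondegenerate. Thus $W$ is a symplectic subspace of dimension $2md$. For any linear combination $C$ of the $C_p^\alpha$, Eq. (\ref{vf}) gives
\be
AX_C(0)=X_{\{H,C\}}(0).
\ee
By (\ref{NH}) the $C_p^\alpha$ span $d$ copies of the irreducible representation of $\g_0(\omega)$ of dimension $2m$. Consequently $A$ preserves $W$ and is diagonalizable on $W_\mC$, with eigenvalues $\pm i(2k-1)\omega$, $k=1,\ldots,m$. The flow preserves $\Omega_0$, so $A$ also preserves the symplectic complement of $W$. Hence $A$ has Jordan blocks of size one with these eigenvalues, i.e., $\omega,3\omega,\ldots,(2m-1)\omega$ are simple frequencies.

For $\xi\ne0$ we have obtained (II). For $\xi=0$, Eq. (\ref{vf}) also gives $BX_C(0)=X_{\{E,C\}}(0)$. Then $W_\mC$ is a subrepresentation of $M_\mC$, which forces $m=n$, and we have obtained (I). This proves necessity. Only a neighbourhood of the origin has been used.

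\subsection{Positivity and rotations}
The same data restrict the sign of the energy. In case (I) put $W=M$ and $m=n$. In case (II) let $B$ now denote the action of $E$ on the $C^\alpha_p$, transferred to $W_\mC$. In both cases $B$ and $\bar B$ are infinitesimally symplectic for $\Omega_0$, and $W_\mC$ is a sum of irreducible representations of dimension $2m$. If $u\in W_\mC$ and $Au=i(2k-1)\omega u$, then $\bar BBu=(m^2-k^2)u$, so
\be
\Omega_0(Bu,\overline{Bu})=-(m^2-k^2)\,\Omega_0(u,\bar u).
\ee
The Hessian of $H$ at the origin is
\be
H''(u,\bar u)=\Omega_0(Au,\bar u)=i(2k-1)\omega\,\Omega_0(u,\bar u).
\ee
For $1\le k<m$, therefore, $B$ maps the mode $(2k-1)\omega$ isomorphically onto the mode $(2k+1)\omega$ and reverses the sign of the Hessian. Thus {\it in every formalism the energy has opposite signatures on consecutive odd modes of $W$.} In particular, the origin is a saddle of $H$ in case (I) with $n\ge2$ and in case (II) with $m\ge2$.

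Finally, let $d\geq2$ and suppose that $X_D$ and $X_K$ commute with the rotations of $\vec x$. Then $\xi$ is rotationally invariant, so it vanishes. Hence {\it for $d\ge2$, a conformal symmetry commuting with the rotations of $\vec x$ exists only for odd frequencies}, whatever the formalism and however nonlinear the generators.

\section{Holstein-Primakoff approach}
We turn to sufficiency. First we put the realization of Ref. \cite{A} in a form which is easy to check. Take (\ref{modes}) with the $m$ frequencies $(2k-1)\omega$ and with $\varepsilon_k=(-1)^{k-1}$. Let $\vec u_k=\vec z_k$ for odd $k$ and $\vec u_k=\bar{\vec z}_k$ for even $k$. Then $\vec u_k$ has weight $k-\frac12$ and $\{u_k^\alpha,\bar u_k^\beta\}=-i\varepsilon_k\delta^{\alpha\beta}$. With $c_k=\sqrt{m^2-k^2}$ define
\be
\label{odd}
L_W=\sum_{k=1}^m\varepsilon_k\left(k-\tfrac12\right)|\vec u_k|^2,\qquad
E_W=\frac m2\,\vec u_1\cdot\vec u_1+\sum_{k=1}^{m-1}c_k\,\bar{\vec u}_k\cdot\vec u_{k+1}.
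\ee
The function $E_W$ has weight one. By (\ref{dd}),
\be
i\{E_W,\bar E_W\}=\sum_{k=1}^m\varepsilon_k(c_{k-1}^2-c_k^2)|\vec u_k|^2=2L_W .
\ee
The real linear functions of one Cartesian component form a representation of dimension $2m$ with weights $\pm\frac12,\ldots,\pm l$. It is irreducible, so it has a basis $C_p^\alpha$ transforming as in (\ref{NH}); we take the same basis for every $\alpha$. The Poisson bracket is a nondegenerate invariant form on this representation. Such a form is unique up to a factor, which gives the last relation of (\ref{NH}). With $J^{\alpha\beta}$ the angular momentum of these modes we obtain $\g_m(\omega)$. This settles case (I).

In case (II) we start from the Ostrogradski formalism, whose symplectic form is constant also for repeated frequencies. The invariant subspaces belonging to different frequencies are symplectically orthogonal. Thus
\be
\label{split}
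M=W\times\mC\times V,
\ee
where $W$ contains the modes $\omega,3\omega,\ldots,(2m-1)\omega$, the factor $\mC$ is one Cartesian component $a$ of the mode $2\omega$, and $V$ contains everything else. The sign of the form can be reversed on any mode without affecting the dynamics. We choose the signs so that they alternate on $W$ and the energy of $a$ is positive.

Suppose that the flow on $V$ has a Hamiltonian $2\omega\kappa$ with $\kappa>0$ everywhere. On $\mC\times V$ put
\be
\label{HP}
L'=|a|^2+\kappa,\qquad E'=a\sqrt{|a|^2+2\kappa}.
\ee
For constant $\kappa$ this is the classical $su(1,1)$ version of the Holstein-Primakoff formula \cite{HP}. Letting the Casimir function depend on further variables is familiar from conformal mechanics \cite{HKLN}. Since $\kappa$ commutes with $a$, the function $E'$ has weight one and
\be
i\{E',\bar E'\}=\frac{\partial}{\partial|a|^2}\left(|a|^4+2\kappa|a|^2\right)=2L' .
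\ee
Hence $L=L_W+L'$ and $E=E_W+E'$, together with the $\vec C_p$ and $J^{\alpha\beta}$ of the factor $W$, realize $\g_m(\omega)$. This splitting into external and internal parts is the one known from the orbit method \cite{AGM}. Note that $J^{\alpha\beta}$ rotates only the modes in $W$, in agreement with Section 3.1.

It remains to provide $\kappa$. Let $2\omega F$ be the quadratic Hamiltonian on $V$. For distinct frequencies we choose all signs on $V$ positive and take $\kappa=1+F$. In general $F$ is indefinite, and we use the map
\be
v\longmapsto\frac{v}{(1+F(v)^2)^{1/4}} .
\ee
It is an analytic diffeomorphism of $V$ onto the set $|F|<1$, with inverse $v\mapsto v(1-F(v)^2)^{-1/4}$. It commutes with the flow, because $F$ is conserved. Pulling back the symplectic form by this map, we get a formalism for the same flow on all of $V$, in which
\be
\kappa=1+\frac{F}{\sqrt{1+F^2}}>0 .
\ee

All the flows are complete. On $W$ they are affine. Along the flow of a real linear combination of $L',\re E',\im E'$, these three functions obey a linear system with constant coefficients, while $\kappa$ is conserved. So $a$ stays bounded for finite times, and the point of $V$ moves along the flow of $\kappa$ at a bounded rate. A finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected group \cite{Palais}. This finishes the proof of the result stated in Section 2.

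Together with Section 3.1, the construction answers the question of Ref. \cite{M}.

\medskip
{\it For the odd frequencies $(2k-1)\omega$, a formalism (\ref{modes}) realizes $\g_0(\omega)$, or $\g_n(\omega)$, if and only if its signs alternate. For any distinct frequencies, a realization of $\g_m(\omega)$ in which $H$ has a minimum at the origin exists if and only if {\rm(I)} holds with $n=1$ or {\rm(II)} holds with $m\le1$.}

\medskip
For $n\geq2$ the positive formalisms thus lose the conformal algebra of Refs. \cite{AGGM,A}. On the other hand, for arbitrary distinct frequencies they realize $\g_0(\omega_k/2)$ for every $k$.

\section{Ostrogradski bracket}
So far the bracket could be adapted to the symmetry. Now we take distinct frequencies and fix the signs in (\ref{modes}), the case of main interest being $\varepsilon_k=(-1)^{k-1}$. In case (II) we may assume, after an overall reversal of sign, that one of the weights equals $+1$. Formula (\ref{HP}) with $\kappa=c+F$ still solves (\ref{LE}) on the invariant open set $F>-c$, which contains any given bounded set when $c$ is large. On the whole phase space, however, there is an obstruction.

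Let $w_k<0$. Choose a point $z$ at which only the $k$-th mode is excited and $L(z)<0$. By (\ref{LE}) and (\ref{dd}), some derivative $\partial E/\partial\bar z_j^\alpha$ does not vanish at $z$. This derivative has weight $1+w_j$, while the orbit of $z$ under the flow of $L$ has period $2\pi/|w_k|$. Therefore
\be
\label{res}
\text{for every $k$ with $w_k<0$ there is $j$ such that}\quad \frac{1+w_j}{w_k}\in{\mathbb Z}.
\ee
When only one weight is negative, there is no other obstruction.

\medskip
{\it Suppose that one weight equals $1$ and exactly one weight, $-w$, is negative. Then (\ref{LE}) has a smooth solution on $M$, for some $c$, if and only if
\be
\label{cond}
1+w_j=sw\quad\text{for some positive weight $w_j$ and some integer $s\geq1$}.
\ee
The solution can be chosen with complete flows.}

\medskip
Necessity follows from (\ref{res}). Indeed, if (\ref{res}) holds with $j=k$, then $1/w$ is an integer, and (\ref{cond}) holds with $w_j=1$.

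For sufficiency we may take $d=1$ and then add the Cartesian components. In the Appendix we construct a solution $L_*,E_*$ with complete flows and with $c=L_*(0)>0$. It involves the three modes with weights $1,-w,w_j$ if $w_j\ne1$, and the two modes with weights $1,-w$ if $w_j=1$. Denote these modes by $z_*$. The other modes contribute to $L$ a nonnegative quadratic form $F$. With $\lambda=1+F/c$ put
\be
\label{scale}
L=\lambda L_*(z_*/\sqrt\lambda)=L_*(z_*)+F,\qquad E=\lambda E_*(z_*/\sqrt\lambda).
\ee
Since $\lambda$ commutes with $z_*$, these functions satisfy (\ref{LE}). Under their flows $\lambda$ is conserved, $z_*/\sqrt\lambda$ follows the flows of $L_*,E_*$, and the other modes only rotate. So the flows remain complete.

We apply this to the Ostrogradski signs. Let us call the oscillator {\it conformal} if the Ostrogradski formalism realizes $\g_0(\omega)$ on all of $M$ for some $\omega>0$. In every dimension $d$ we have the following.

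\medskip
{\it The fourth-order oscillator with $\omega_1<\omega_2$ is conformal if and only if
\be
\label{four}
\frac{\omega_2}{\omega_1}\in\left\{\frac32,\ 2,\ \frac52,\ 3,\ \frac72,\ \ldots\right\}.
\ee
The sixth-order oscillator with $\omega_1<\omega_2<\omega_3$ is conformal if and only if at least one of the numbers
\be
\label{six}
\frac{2\omega_1}{\omega_2},\qquad \frac{\omega_1+\omega_3}{\omega_2},\qquad \frac{2\omega_3}{\omega_2}
\ee
is an integer. In all these cases the symmetry can be chosen to integrate to a group action.}

\medskip
To see this, note first that the odd frequencies satisfy both conditions. By Section 3 it remains to examine the cases in which $2\omega$ is a frequency.

Let $n=2$. For $2\omega=\omega_2$ we have $w=\omega_1/\omega_2$, and (\ref{cond}) is exactly (\ref{four}). For $2\omega=\omega_1$, condition (\ref{cond}) gives $\omega_2=2\omega_1$, which is already on the list.

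Let $n=3$. If $2\omega$ equals $\omega_1$ or $\omega_3$, only $w_2$ is negative. Then (\ref{cond}) says that $(2\omega+\omega_j)/\omega_2$ is an integer for $j=1$ or $j=3$, which gives the three numbers (\ref{six}). If $2\omega=\omega_2$, the weights satisfy $-1<w_1<0$, $w_2=1$, $w_3<-1$. We apply (\ref{res}) with $k=3$. Both $|1+w_1|$ and $|1+w_3|$ lie strictly between $0$ and $|w_3|$, so $j=2$ and $w_3=-2$. Then $2\omega_3/\omega_2=4$, and no further frequencies arise.

The full algebra also occurs in the Ostrogradski formalism outside the odd sequence, and it does so for every half-integer $l$. Take the frequencies
\be
\label{ex}
\omega,\quad \tfrac43\omega,\quad 2\omega,\quad 3\omega,\quad5\omega,\ \ldots,\ (2m-1)\omega,
\ee
where for $m=1$ the list ends at $2\omega$. The Ostrogradski signs alternate on the odd modes, so (\ref{odd}) applies to them. The two remaining modes have weights $-\frac23$ and $1$ and satisfy (\ref{cond}) with $s=3$. The sum of the two solutions realizes $\g_m(\omega)$ globally. For instance, the eighth-order oscillator with frequencies in the ratio $3:4:6:9$ has the $l=\frac32$ symmetry. For even $m\ge2$ an arbitrary higher frequency may be appended to (\ref{ex}), because it enters with a positive sign. Similarly, (\ref{odd}) and (\ref{HP}) give the $l=\frac12$ symmetry for the frequencies $\omega,2\omega$, and for $\nu,\omega,2\omega$ with any $0<\nu<\omega$.

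\section{Discussion}
We have found all positive frequencies for which the PU oscillator realizes the conformal algebra, or the centrally extended $l$-conformal Newton-Hooke algebra, in some Hamiltonian formalism. The two cases differ geometrically. Either the conformal group fixes the equilibrium, and the frequencies are the odd ones of Refs. \cite{AGGM,A}, or it moves the equilibrium, and $2\omega$ is a simple frequency. In particular, an oscillator without a simple frequency, such as the equal-frequency model, realizes none of these algebras in any formalism.

The new symmetries are not point transformations, so there is no conflict with Ref. \cite{AGGM}. For $d\ge2$ they do not commute with the rotations of $\vec x$, and Section 3.1 shows that this cannot be avoided. No such restriction arises for the original one-dimensional model of Pais and Uhlenbeck.

Some questions remain open. For the fixed Ostrogradski bracket we have solved the global problem for $\g_0(\omega)$ at orders four and six. At higher orders (\ref{res}) is still necessary, and it excludes rationally independent frequencies, but we do not have a necessary and sufficient condition. We have also worked only on the classical level. Formula (\ref{HP}) has a well-known operator version, whereas the generators constructed in the Appendix have yet to be quantized. Finally, it would be interesting to interpret the resonances (\ref{four}) and (\ref{six}) in the plane waves and in the Penning trap which are described by the PU model \cite{EA}.

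\appendix
\section{Appendix}
Here we construct the two solutions $L_*,E_*$ used in Section 5; the asterisks are omitted. Both rely on one observation. Suppose that $\{L,\varphi\}=1$ and that $L,\varphi$ commute with the remaining canonical coordinates. If $U,v$ are real and independent of $\varphi$, then $E=e^{i\varphi}(U+iv)$ has weight one, and the second of Eqs. (\ref{LE}) reads
\be
\label{red}
U\,\partial_LU+v\,\partial_Lv+\{U,v\}_L=L .
\ee
The subscript denotes the bracket in the remaining coordinates at fixed $L$.

\subsection{Three modes}
Let $1+w_j=sw$. We denote by $a,b,z$ the modes of weights $1,-w,w_j$ and put $y=(b,z)$,
\be
L=|a|^2+g(y),\qquad g=sw-w|b|^2+w_j|z|^2 .
\ee
The construction is a variant of minimal coupling \cite{St}. The negative values of $g$ are compensated by means of the function
\be
f=\bar z\,\overline{\gamma(b)},\qquad \gamma(b)=\sqrt{2w}\;b^s(1+|b|^2)^{(1-s)/2},
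\ee
which satisfies $\{f,g\}=-if$. The Jacobian $|\partial_b\gamma|^2-|\partial_{\bar b}\gamma|^2$ is nonnegative, because $|\gamma|$ increases with $|b|$ and $\arg\gamma=s\arg b$. Bernoulli's inequality gives
\be
|\gamma|^2=2w|b|^2\left(1-\frac1{1+|b|^2}\right)^{s-1}\ge2w(|b|^2-s+1).
\ee
By (\ref{dd}) it follows that
\be
\label{gap}
\Delta:=g-\frac i2\{f,\bar f\}=g+\frac12|\gamma|^2+\frac12|z|^2\left(|\partial_b\gamma|^2-|\partial_{\bar b}\gamma|^2\right)\ge w>0 .
\ee

For an auxiliary variable $\zeta=re^{i\varphi}\in\mC$ write $e^{-i\varphi}f=u+iv$. With brackets taken in $y$ at fixed $\zeta$,
\be
\label{uv}
\{u,g\}=v,\qquad \{v,g\}=-u,\qquad g-\{u,v\}=\Delta .
\ee
Let $\Phi_\zeta$ be the time-one flow of $-\im(\bar\zeta f)=-rv$. It exists globally, since the derivatives of $f$ grow at most linearly, and it preserves $v$. Define
\be
P=(g\cosh r+u\sinh r)\circ\Phi_\zeta,\qquad U=(g\sinh r+u\cosh r)\circ\Phi_\zeta .
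\ee
For any $F(y)$ we have $\partial_r(F\circ\Phi_\zeta)=-\{F,v\}\circ\Phi_\zeta$. Hence (\ref{uv}) implies
\be
\label{PU}
\begin{split}
\partial_rP&=U-\{P,v\}=(\Delta\circ\Phi_\zeta)\sinh r,\\
\partial_rU&=P-\{U,v\}=(\Delta\circ\Phi_\zeta)\cosh r,\qquad \{P,U\}=-v .
\end{split}
\ee
Integrating the first equation we get
\be
P=g(y)+r^2\rho(\zeta,y),\qquad \rho=\int_0^1\Delta(\Phi_{t\zeta}y)\,\frac{\sinh tr}{r}\,dt ,
\ee
where $\rho$ is smooth and positive. By (\ref{gap}) and (\ref{PU}), $r^2\rho$ has a positive $r$-derivative for $r>0$ and tends to infinity with $r$. So $a=\zeta\sqrt\rho$ defines a diffeomorphism $(\zeta,y)\mapsto(a,y)$ of $\mC^3$, under which $L=P$. We set
\be
E=e^{i\varphi}(U+iv)=\left(f+\zeta g\,\frac{\sinh r}{r}+\zeta\re(\bar\zeta f)\,\frac{\cosh r-1}{r^2}\right)\circ\Phi_\zeta .
\ee
The second expression shows that $E$ is smooth everywhere.

It suffices to check (\ref{LE}) for $a\ne0$. Let $y'$ be the image of $y$ under the flow of $g$ for the time $\varphi=\arg a$. Then $(L,\varphi,y')$ are canonical coordinates of the kind required in (\ref{red}), and $f(y')=e^{-i\varphi}f(y)$. Hence $v$ depends only on $y'$, while $P$ and $U$ depend only on $(r,y')$. The equation $P=L$ determines $r(L,y')$, with
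\be
\partial_Lr=\frac1{\partial_rP},\qquad \{r,F\}_L=-\frac{\{P,F\}}{\partial_rP}\quad\text{for }F=F(y').
\ee
By (\ref{PU}), the left-hand side of (\ref{red}) equals
\be
\frac{\partial_rU}{\partial_rP}\left(U-\{P,v\}\right)+\{U,v\}=\partial_rU+\{U,v\}=P=L ,
\ee
as required.

To prove completeness put $I=|\Phi_\zeta y|^2$. Both $r$ and $I$ commute with $L$. Their full brackets with $E$, expressed through brackets at fixed $\zeta$, are
\be
\begin{split}
\{r,E\}&=\frac{e^{i\varphi}}{\partial_rP}\left(iU-v-\{P,U+iv\}\right)=ie^{i\varphi},\\
\{I,E\}&=\partial_rI\,\{r,E\}+e^{i\varphi}\{I,U-P\coth r+iv\}=0 .
\end{split}
\ee
In the last step we used $\partial_rI=-\{I,v\}$, the identity $U-P\coth r=-(g\circ\Phi_\zeta)/\sinh r$, and $\{|y|^2,g\}=0$. Thus along the flow of any generator $I$ is constant and $r$ grows at most linearly. The trajectory stays in a compact set for finite times, so the flow is complete.

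\subsection{Two modes}
Now let $w=2/s$ and $L=1+|a|^2-w|b|^2$. For $b\ne0$ write
\be
b=|b|e^{-iw\tau},\qquad a=e^{i\tau}\alpha,\qquad \alpha=\frac{q+ip}{\sqrt2}.
\ee
The symplectic form becomes $dq\wedge dp+dL\wedge d\tau$. Let $\mathcal N=\mC\times\mR^2$ be the space of all $(\alpha,L,\tau)$ with this form, and put $\kappa=L-|\alpha|^2$. Since $\kappa=1-w|b|^2$, the set $b\neq0$ is the quotient of the region $\kappa<1$ of $\mathcal N$ by
\be
\label{deck}
(\alpha,L,\tau)\mapsto((-1)^s\alpha,L,\tau+\pi s).
\ee
Consider the two functions
\be
E_0=e^{i\tau}(L\tanh q+ip),\qquad E_1=e^{i\tau}\alpha\sqrt{|\alpha|^2+2\kappa}.
\ee
Both are odd in $\alpha$, hence invariant under (\ref{deck}). The first satisfies (\ref{red}) on all of $\mathcal N$; it describes the isometries of two-dimensional de Sitter space. Its flows are complete, being cotangent lifts of bounded vector fields on the $(q,\tau)$ plane. The second is the solution (\ref{HP}). It extends smoothly to $b=0$, but we have it only on the convex set $\mathcal N_+=\{\kappa>0\}$. We will glue the two together.

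On $\mathcal N_+$ introduce $X,Y,r,\psi$ by
\be
\alpha\sqrt{|\alpha|^2+2\kappa}=X+iY=\kappa\sinh r\,e^{i\psi},\qquad L=\kappa\cosh r .
\ee
Define the smooth map $\Psi(\alpha,L,\tau)=(\beta,L,\tau+\theta)$, where $\beta=(q'+ip')/\sqrt2$ and
\be
\sinh q'=\frac X\kappa,\qquad p'=\frac{Y}{\cosh q'},\qquad \theta=\arctan\frac{XY}{\kappa(L+\kappa)+X^2}.
\ee
It is injective, because $\kappa^2=L^2/\cosh^2q'-p'^2$ allows us to recover $\kappa$, and then $X$ and $Y$. The number
\be
L\tanh q'+ip'=\frac{LX+i\kappa Y}{\sqrt{\kappa^2+X^2}}
\ee
has modulus $|X+iY|$. Its argument is $\chi=\psi-\theta$, since
\be
(X+iY)(LX-i\kappa Y)=(L-\kappa)\left(\kappa(L+\kappa)+X^2+iXY\right).
\ee
Therefore $E_0\circ\Psi=E_1$. From $\sinh q'=\sinh r\cos\psi$ and $\chi=\arg(\cosh r\cos\psi+i\sin\psi)$ we find, for $\alpha\neq0$,
\be
\begin{split}
\cosh^2q'\;p'dq'&=\kappa\sinh r\sin\psi\,(\cosh r\cos\psi\,dr-\sinh r\sin\psi\,d\psi),\\
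\cosh^2q'\;L\,d\chi&=\kappa\cosh r\,(\cosh r\,d\psi-\sinh r\sin\psi\cos\psi\,dr).
\end{split}
\ee
Adding these equations gives $p'dq'+L\,d\chi=\kappa\,d\psi$. Its exterior derivative yields
\be
\label{sympl}
dq'\wedge dp'+dL\wedge d\theta=d(L-\kappa)\wedge d\psi=dq\wedge dp .
\ee
Thus $\Psi$ is a symplectic embedding of $\mathcal N_+$ into $\mathcal N$.

We extend $\Psi$ from a smaller set to all of $\mathcal N$ by the standard ``extension after restriction'' argument (cf. \cite{EH}), keeping track of the symmetries. For $0<t\le1$ put
\be
\Psi_t(\alpha,L,\tau)=\left(t^{-1}\beta(t\alpha,L),\ L,\ \tau+t^{-2}\theta(t\alpha,L)\right).
\ee
Rescaling (\ref{sympl}) shows that these maps are symplectic embeddings of $\mathcal N_+$. The function $\beta$ is odd in $\alpha$, while $\theta$ is even and vanishes at $\alpha=0$. Hence the family extends smoothly to $t=0$, with
\be
\Psi_0(q,p,L,\tau)=\left(\frac q{\sqrt L},\ \sqrt L\,p,\ L,\ \tau+\frac{qp}{2L}\right).
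\ee
This is the time-one flow of $-\frac12qp\ln L$. Joining the two families, we obtain a smooth path $\tilde\Psi_t$, $0\le t\le1$, of symplectic embeddings from the inclusion $\mathcal N_+\subset\mathcal N$ to $\Psi$. All of them preserve $L$ and commute with the shifts of $\tau$ and with $\alpha\mapsto-\alpha$.

Since $\mathcal N_+$ is simply connected, the path is generated by a smooth Hamiltonian $G_t$ on $\tilde\Psi_t(\mathcal N_+)$. It does not depend on $\tau$, because $L$ is preserved. It is even in $\alpha$, because its odd part has zero differential and vanishes at $\alpha=0$. Choose a smooth function $\sigma$ with $\sigma(\kappa)=0$ for $\kappa\le\frac14$ and $\sigma(\kappa)=1$ for $\kappa\ge\frac12$. Multiply $G_t$ by $\sigma(\kappa\circ\tilde\Psi_t^{-1})$ and extend it by zero. The result is a smooth Hamiltonian on $\mathcal N$, again even in $\alpha$ and independent of $\tau$. For bounded $L$ its support is bounded in $\alpha$, and its flow preserves $L$, so the flow exists for $0\le t\le1$. The time-one map $\Theta$ is a canonical transformation of $\mathcal N$. It has the same symmetries as $\Psi$ and coincides with $\Psi$ for $\kappa>\frac12$.

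Consequently $E=E_0\circ\Theta$ solves (\ref{LE}) on $\mathcal N$, has complete flows, and is invariant under (\ref{deck}). It therefore defines a solution for $b\ne0$. For $w|b|^2<\frac12$ it equals
\be
E_1=a\sqrt{|a|^2+2-2w|b|^2},
\ee
so it extends smoothly to all of $\mC^2$. Where $\kappa>\frac12$ the flows conserve $\kappa$. Hence the region $\kappa<1$ of $\mathcal N$ is invariant, which gives completeness for $b\ne0$. On the plane $b=0$ the flows are those of (\ref{HP}), which are complete as well.

\end{document}
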